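\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\one{\mathbf 1}
\def\tE{\widetilde{\mathbb E}}\def\V{\mathcal V}\def\hZ{\widehat{\mathbb Z}}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\den}{den}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\title{Average sizes of mixed character sums at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of all moments below the second of
$$\sum_{1\le n\le x}\chi(n)e(n\theta)w(n/x),$$
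uniformly in real $\theta$, as $\chi$ varies modulo a prime $r$. The weight $w$ need only have bounded variation. In particular, the average size is of order $\sqrt x$ for all large $x\le r$ if and only if $\|q\theta\|\ge\exp(-\exp(C\log^2 2q))$ for some $C$ and all $q\ge 1$. Wang and Xu had obtained this size for smooth $w$ under the condition $\|q\theta\|\gg\exp(-q^{1/4})$.
\end{abstract}

\maketitle

\section{Introduction}
Write $\E_\chi$ for the average over all Dirichlet characters modulo a prime $r$. For $1\le x\le r$ put
\[L=\min(x,r/x),\qquad \Lambda=\log\log(100L).\]
Building on his work on random multiplicative functions \cite{H1}, Harper \cite{H2} proved that $\E_\chi|\sum_{n\le x}\chi(n)|\ll \sqrt x\,\Lambda^{-1/4}$. He has recently shown in \cite{H3} that this is sharp for $x\le r^{0.499}$, and announced there an extension to $x\le0.99r$.

An additive twist can remove this saving. Fix a function $w\colon[0,1]\to\mathbb C$ of bounded variation with $\int_0^1|w|^2>0$, extended by zero to $\R$, and let
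\[S(\chi)=\sum_{1\le n\le x}\chi(n)e(n\theta)w(n/x).\]
For real $w$ smooth on $\R$, Wang and Xu \cite{WX} proved that $\E_\chi|S|\asymp\sqrt x$ for all large $x\le r$, provided that $\|q\theta\|\gg\exp(-q^{1/4})$ for all $q\ge1$. We find the exact condition on $\theta$, and we allow the sharp cutoff $w=1$.

\begin{theorem}\label{thm:iff}
Let $\theta\in\R$. The estimate $\E_\chi|S|\asymp_{\theta,w}\sqrt x$ holds for all large $x$ and all primes $r\ge x$ if and only if there is a constant $C$ such that
\begin{equation}\label{dio}
\|q\theta\|\ge\exp\big(-\exp(C\log^2 2q)\big)\qquad\text{for all }q\ge1.
\end{equation}
\end{theorem}

For example, let $\theta=\sum_n1/q_n$ with $q_1=2$. If $q_{n+1}=2^{q_n}$, then \eqref{dio} holds but the condition of \cite{WX} does not. If $q_{n+1}=2^{2^{q_n}}$, then $\theta$ is irrational and \eqref{dio} fails.

Theorem~\ref{thm:iff} follows from an estimate with no Diophantine hypothesis, in which $\theta$ enters only through
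\[Q=\min_{q\ge1}\big(q+x\|q\theta\|\big).\]

\begin{theorem}\label{thm:main}
Let $x$ be large in terms of $w$. Uniformly for $\theta\in\R$, primes $r$ with $x\le0.99r$, and $0<k\le1$, we have
\begin{equation}\label{main}
\E_\chi|S|^{2k}\asymp_w\left(x\min\left(1,\frac{\log Q+(1-k)^{-1}}{\sqrt{\log\log(100L)}}\right)\right)^k .
\end{equation}
The same holds for $0.99r<x\le r$ if $Q$ is large in terms of $w$, or if $|w|$ is not almost everywhere constant on $[0,1]$.
\end{theorem}

For the weights of \cite{WX}, this covers every $\theta$ and every large $x\le r$. The case $\theta=0$, $w=1$ is what Harper proved or announced in \cite{H2,H3}, and we claim no priority for it. Our proof does not use the announced result. Thresholds involving $\sqrt{\log\log x}$ were found earlier by Xu \cite{Xu} for rough numbers and by Caich \cite{C} for short intervals; see also \cite{HSX}.

We outline the proof. As in \cite{H3}, lower bounds come from a proxy $I(\chi)$ that correlates with $S$ and has a small fourth moment. For $Q\ge\log^3(2L)$ a smoothed form of $S$ will do, and Section~\ref{sec:minor} treats it by making the counting in \cite{SX,WX} uniform in $\theta$. For smaller $Q$, the sum $S$ is spread over the twists $\chi\psi(n) n^{it}$, where $(\psi,t)$ ranges over a set of measure about $Q$. We impose Harper's barrier conditions \cite{H1,H2} on these twists. Raising the barrier by $O(\log Q)$ accommodates all of them at once, and this gives the upper bound in Section~\ref{sec:upper}.

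In Section~\ref{sec:proxy} we build the barrier into $I$, following the idea of Harper's barrier-adjusted Perron integral \cite{H3}. Our proxy differs from his in being a short combination of smooth character sums, so that Poisson summation applies to it. Its length is $L^{1+o(1)}$, which may exceed $\sqrt r$. In Section~\ref{sec:count} we show that the diagonal and off-diagonal parts of its fourth moment are both bounded by the same two-point correlation of random Euler products.

\begin{remark}
Some proviso is needed for $x>0.99r$. If $w=1$, $\theta=0$ and $x=r$, then $S$ vanishes at every nonprincipal character.
\end{remark}

We do not obtain an asymptotic formula, and we do not settle the question of Gaussian behavior raised in \cite{WX}. Such behavior fails for $x=r$ \cite{BKS}. In the random model it is known under conditions much stronger than \eqref{dio}; see \cite{SX}, and \cite{Sch} for other periodic weights. Theorem~\ref{thm:main} suggests the following form of the question.

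\begin{question}
Let $w=1$, and suppose that $L\to\infty$ and $\log Q/\sqrt\Lambda\to\infty$. Does $S/\sqrt x$ converge in distribution to a standard complex Gaussian?
\end{question}

\subsection*{Notation}
Fix $q$ attaining the minimum in $Q$, and write $\theta=a/q+\beta$ with $q|\beta|=\|q\theta\|$. By minimality $(a,q)=1$. Put $T=1+x|\beta|$, so that $Q=qT$. Implied constants may depend on $w$, and $o(1)$ tends to zero as $L\to\infty$, uniformly in the other parameters. For a fraction in lowest terms we put $H(\pm u/v)=uv$ and $\den(\pm u/v)=v$. The divisor function is $\tau$.

\section{Minor arc case}\label{sec:minor}

\begin{proposition}\label{prop:minor}
Under the hypotheses of Theorem~\ref{thm:main}, there is a function $I(\chi)$ with
\[|\E_\chi S\bar I|\gg x,\qquad \E_\chi|I|^4\ll x^2\big(1+\log^3(2L)/Q\big).\]
\end{proposition}

The parameter $Q$ enters through the next lemma.

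\begin{lemma}[Lattice points]\label{lem:lattice}
Let $0<U\le V$. The number of $(s,b)\in\Z^2$ with $0<|s|\le U$ and $x|s\theta-b|\le V$ is $\ll V/Q+UV/x$.
\end{lemma}

\begin{proof}
The points $(s,x(s\theta-b))$ form a lattice of covolume $x$. If $[-U,U]\times[-V,V]$ contains two independent lattice points, then it contains $O(UV/x)$ lattice points. Otherwise the points being counted are multiples of one vector with $s\ne0$, whose $\ell^1$ norm is at least $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
\emph{Case 1: $x\le\sqrt r$.} Fix $w_1\in C_c^\infty(0,1)$ with $\int w\bar w_1\ne0$, and let $I=\sum_n\chi(n)e(n\theta)w_1(n/x)$. Orthogonality gives $|\E_\chi S\bar I|\gg x$ and
\[\E_\chi|I|^4=\sum_{(u,v)=1}\Big|\sum_{g}w_1(gu/x)\overline{w_1(gv/x)}e(g(u-v)\theta)\Big|^2.\]
The term $u=v=1$ is $O(x^2)$. If $\max(u,v)\asymp U\le x$ and $s=u-v\neq0$, the inner sum is $\ll(x/U)(1+x\|s\theta\|/U)^{-2}$ by Poisson summation. Each $s$ arises from $O(U)$ pairs, so by Lemma~\ref{lem:lattice} these terms contribute $\ll x^2/Q+xU$. Summing over dyadic $U$ gives the result.

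\emph{Case 2: $x>\sqrt r$.} Let $\phi(n)=e(n\theta)w(n/x)$ for $1\le n\le r$. Then
\begin{equation}\label{second}
\E_\chi\one_{\chi\ne\chi_0}|S|^2=\sum_{n<r}|\phi(n)|^2-\frac1{r-1}\Big|\sum_{n<r}\phi(n)\Big|^2\gg x.
\end{equation}
Indeed, the first sum is $x\int|w|^2+O(1)$. The second has modulus at most $x\int|w|+O(1)$, and is also $\ll1/\|\theta\|\le x/(Q-1)$. So each of the alternative hypotheses of Theorem~\ref{thm:main} gives \eqref{second}.

Put $m_0=\lfloor r\theta\rfloor$ and $a_j=r^{-1}\sum_n\phi(n)e(-(m_0+j)n/r)$. Partial summation gives $a_j\ll1/(L+|j|)$ for $|j|<r/2$. For $\chi\ne\chi_0$ we have $S=\mathfrak g(\chi)\sum_{|j|<r/2}a_j\bar\chi(m_0+j)$, where $\mathfrak g(\chi)$ is the Gauss sum. Let $I$ be the part with $|j|\le C_1L$, and put $I(\chi_0)=0$. Then $\E_\chi\one_{\chi\ne\chi_0}|S-I|^2\ll x/C_1$, so $|\E_\chi S\bar I|\gg x$ for a large constant $C_1$. Also $\E_\chi|I|^4\ll x^2\mathcal N/L^2$, where $\mathcal N$ counts solutions of
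\[(m_0+j_1)(m_0+j_2)\equiv(m_0+j_3)(m_0+j_4)\bmod r,\qquad |j_i|\le C_1L.\]

Set $s=j_1+j_2-j_3-j_4$, $u=j_3-j_1$, $v=j_4-j_1$ and $n=uv-sj_1$. The congruence becomes $n\equiv sm_0\bmod r$. If $s=0$, then $uv=0$, giving $O(L^2)$ solutions. Now fix $s\ne0$, $n$ and $u$. We need $(s,u)\mid n$. Then $v$ lies in one class modulo $|s|/(s,u)$ and in an interval of length $\ll L|s|/(|s|+|u|)$. There are thus $\ll L(s,u)/(|s|+|u|)$ choices for $v$, and $v$ determines $j_1$. Summing over $u$, each pair $(s,n)$ gives
\[\ll L\,\tau(\gcd(s,n))\log(2+L/|s|)\]
solutions. Write $n=sm_0-rb$. Since $n\ll L^2$, we have $x|s\theta-b|\ll L$, and every common divisor $d$ of $s$ and $n$ divides $b$. Applying Lemma~\ref{lem:lattice} to $(s/d,b/d)$ with $|s|\asymp U$, we get
\[\mathcal N\ll L^2+L\sum_{\substack{U\ll L\\ \text{dyadic}}}\log\Big(2+\frac LU\Big)\sum_{d\ll U}\Big(\frac L{dQ}+\frac{UL}{d^2x}\Big)\ll L^2+\frac{L^2\log^3(2L)}Q.\qedhere\]
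\end{proof}

\section{Barriers and the upper bound}\label{sec:upper}

The upper bound in Theorem~\ref{thm:main} will follow from this proposition.

\begin{proposition}\label{prop:upper}
For each $B\ge1+2\log Q$ there is a set $\mathcal G_B$ of characters with
\[\E_\chi\one_{\chi\in\mathcal G_B}|S|^2\ll x\min(1,B/\sqrt\Lambda),\qquad \E_\chi\one_{\chi\notin\mathcal G_B}\ll e^{-B}.\]
\end{proposition}

We first set up tools that also serve for the lower bound. Assume that $L$ is large. Let $f$ be a Steinhaus random multiplicative function, extended to the positive rationals, and write $\E$ and $\|\cdot\|_p$ for its expectation and norms. Put
\[D(f)=\prod_{p\le L,\ p\nmid q}\frac{1-1/p}{|1-f(p)/\sqrt p|^2},\qquad \tE[\,\cdot\,]=\E[D(f)\,\cdot\,].\]
Each factor is a Poisson kernel. Hence $\tE$ is a probability expectation under which the $f(p)$ remain independent, and
\begin{equation}\label{tilt}
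\tE f(c)=H(c)^{-1/2}
\end{equation}
for $c$ composed of the primes in the product. Also $\|D\|_4\le(\log L)^{O(1)}$.

Let $y_j=\exp(C_0Q^{1/4}e^j)$ with $C_0$ a large absolute constant, so that $y_0>Q$, and define
\[Y_j(f)=\sum_{y_0<p\le y_j}\Big(\frac{\Re f(p)}{\sqrt p}-\frac1p\Big).\]
By \eqref{tilt}, Mertens' estimate and Hoeffding's inequality, the next lemma applies to $Y_j$ under $\tE$ as long as $y_j\le L$. It is of a standard type (compare \cite{DSW,H1}).

\begin{lemma}[Ballot estimate]\label{lem:ballot}
Let $Z_j=\xi_1+\dots+\xi_j$, where the $\xi_j$ are independent and real, with $\E\xi_j=0$, $\E\xi_j^2\gg1$ and $\E e^{|\xi_j|}\ll1$. Let $|h_j|\le j^{1/10}$. For all large $B$ and all $N\ge1$,
\[\PP(Z_j\le B+h_j\text{ for all }j\le N)\asymp\min(1,B/\sqrt N).\]
\end{lemma}

\begin{proof}
Let $\nu$ be the first time the inequality fails, and let $p_n=\PP(\nu>n)$. On $\nu=j$ we have $|Z_j-B|\le2j^{1/10}+|\xi_j|\one_{|\xi_j|>j^{1/10}}$. Optional stopping therefore gives
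\begin{equation}\label{stop}
\E(B-Z_n)\one_{\nu>n}=B+O\big(\E\min(\nu,n)^{1/10}\big).
\end{equation}
Both $\one_{\nu>n}$ and $\max(-Z_n,0)$ decrease in each $\xi_j$. The latter has mean $\gg\sqrt n$, by the second and fourth moments, and is at most $B-Z_n+n^{1/10}$ when $\nu>n$. Harris's correlation inequality and \eqref{stop} give
\[\sqrt n\,p_n\ll B+\E\min(\nu,n)^{1/10}.\]
In particular $p_n\ll(B+n^{1/10})/\sqrt n$, which implies $\E\min(\nu,N)^{1/10}\ll B^{1/5}$. Thus $p_n\ll B/\sqrt n$ for $n\le N$, and \eqref{stop} is at least $B/2$. Finally,
\[\E(B-Z_{\min(\nu,N)})^2\ll B^2+\E\min(\nu,N)\ll B^2+B\sqrt N,\]
so the lower bound follows from \eqref{stop} by Cauchy--Schwarz.
\end{proof}

Let $M=\lceil\Lambda^2\rceil$, and call a quantity \emph{negligible} if it is $\ll e^{-M}(\log L)^{O(1)}$. Let $\kappa$ be the probability density proportional to $(\sin(3u)/3u)^{2M}$, and put $\eta(u)=\int_u^\infty\kappa$. Then $\eta(u)\le e^{-M}$ for $u\ge1$, and $\eta(u)\ge1-e^{-M}$ for $u\le-1$. Bernstein's inequality gives $|\eta^{(n)}|\le\int|\kappa^{(n)}|\le(6M)^n$.

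\begin{lemma}[Polynomial approximation]\label{lem:poly}
Let $y\le L$. Let $U_1,\dots,U_J$ be sums of the form $\Re\sum_{y_0<p\le y}a_pf(p)$ with $|a_p|\le p^{-1/2}$, and let $G=\prod_i\eta(U_i-b_i)$ with $b_i\in\R$. Put $K=(JM)^3$. There is a real-valued $P(f)=\sum_cg_cf(c)$, with $c$ composed of primes in $(y_0,y]$, such that
\[\|G-P\|_8\le e^{-M},\qquad H(c)\le y^K,\qquad |g_c|\le K^KH(c)^{-1/2}.\]
\end{lemma}

\begin{proof}
Take the Taylor polynomial of degree $K-1$ in $U_1,\dots,U_J$. The remainder is at most $(6M\sum|U_i|)^K/K!$, and Khintchine's inequality gives $\|U_i\|_{8K}\ll\sqrt{K\Lambda}$. Hence $\|G-P\|_8\le O(JM\sqrt{\Lambda/K})^K\le e^{-M}$. The coefficients of $P$ are majorized by those of $(3JM)^K\exp(\sum_{p\le y}(f(p)+\overline{f(p)})/\sqrt p)$, and so by those of $(3JM)^K\prod_{p\le y}|1-f(p)/\sqrt p|^{-2}$. These are $\ll(3JM)^K(\log L)H(c)^{-1/2}$.
\end{proof}

From now on $\omega=(\psi,t)$ denotes the function $\omega(n)=\psi(n)n^{it}$, where $\psi$ is a character modulo $q$.

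\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $L$ is bounded or $B>\sqrt\Lambda$, take all characters. Otherwise $Q\le e^{\sqrt\Lambda}$. Put $N=\lfloor\Lambda/100\rfloor$, $y=y_N$ and $b_j(t)=B+\log(2+|t|)+j^{1/10}$. Define
\[G(f)=\prod_\omega\prod_{j\le N}\eta\big(Y_j(f\bar\omega)-b_j(t)\big),\]
where $\omega$ runs over all $\psi$ and all $t\in(\log y)^{-2}\Z$ with $|t|\le Q^2\Lambda$. There are at most $(\log L)^{0.03}$ factors. So the polynomial $P$ of Lemma~\ref{lem:poly} has $H(c)\le L^{o(1)}$ and $\sum|g_c|\le L^{o(1)}$. Take $\mathcal G_B=\{\chi:P(\chi)\ge1/2\}$.

We first bound the complement. We have $\E e^{2Y_j}\le\exp(-\sum_{y_0<p\le y_j}1/p)\ll e^{-j}$. Under the probability measure with density proportional to $e^{2Y_j(f\bar\omega)}$, the derivative $\partial_tY_j(f\bar\omega)$ is a sum of independent symmetric variables, of total variance $\ll\log^2y_j$. Use $\sup|F|\le\int(|F|+|F'|)$ on a unit interval of $t$, with $F=e^{2Y_j(f\bar\omega)}$. This gives $\E\sup F\ll e^{-j}\log y_j\ll Q^{1/4}$. By orthogonality and a union bound,
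\[\E_\chi\one_{\chi\notin\mathcal G_B}\le4\E(1-P)^2\ll e^{-M}\log L+\sum_\psi\sum_{n\in\Z}\sum_{j\ge1}Q^{1/4}e^{-2b_j(n)}\ll e^{-B}.\]

Next, $W_0(s)=w(s)e(x\beta s)$ has variation $O(T)$. Let $\mu$ be the product of the uniform probability measure on $\psi$ and the measure $\frac1{2\pi}|\int_0^1W_0(s)s^{-1/2+it}ds|^2dt$. Plancherel's theorem and integration by parts give $\mu(|t|>z)\ll\min(1,T^2/z)$. Let $c=u/v$ be in lowest terms and prime to $q$, with $uv\le L^{o(1)}$. Since $xuv<r$, we have
\begin{align*}
\E_\chi|S|^2\chi(c)&=\sum_{n\ge1}e\Big(\frac{a(v-u)n}q\Big)W_0(vn/x)\overline{W_0(un/x)}\\
&=\frac x{\sqrt{uv}}\int\omega(c)\,d\mu(\omega)+O(Q),
\end{align*}
on splitting $n$ into classes modulo $q$ and using Plancherel's theorem again. By \eqref{tilt},
\begin{equation}\label{twisted}
\E_\chi|S|^2P(\chi)^2=x\int\tE P(f\omega)^2\,d\mu(\omega)+O(L^{o(1)}).
\end{equation}
Replacing $P$ by $G$ changes the integral negligibly. The range $|t|>Q^2\Lambda$ then contributes $O(1/\Lambda)$ to it. For any other $\omega$, choose $\omega'=(\psi,t')$ in the product defining $G$ with $|t'|\le|t|$ and $|t-t'|\le(\log y)^{-2}$. Then $\tE|Y_j(f\omega\bar\omega')-Y_j(f)|^2\ll(\log y)^{-2}$. Keeping only the factors of $G$ belonging to $\omega'$, Lemma~\ref{lem:ballot} gives
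\[\tE G(f\omega)^2\ll\frac{B+\log(2+|t|)}{\sqrt N}+\frac N{\log^2y}.\]
Since $\int\log(2+|t|)\,d\mu\ll\log2T\ll B$, the right side of \eqref{twisted} is $\ll xB/\sqrt\Lambda$.
\end{proof}

\section{Reduction to a fourth moment bound}\label{sec:proxy}

In this section and the next we assume that $L$ is large and $Q\le\log^3(2L)$. We now take $N$ maximal with $y:=y_N\le L^{1/\Lambda^{20}}$, so that $N\asymp\Lambda$ and $N\le\Lambda$. Let $B_0\ge3$ be a large absolute constant.

\begin{proposition}\label{prop:proxy}
Let $B_0\le B\le\sqrt\Lambda$ and $X=xB/\sqrt\Lambda$. There is a function $I(\chi)$ with
\[|\E_\chi S\bar I|\gg X,\qquad\E_\chi|I|^2\ll X,\qquad\E_\chi|I|^4\ll X^2(1+e^{2B}Q^{-1/2}).\]
\end{proposition}

The proxy will be a sum over rational numbers, for which adelic notation is convenient. Write $z=(z_\infty,z_0)\in\A$ for the real and finite parts of an adele. Give $\hZ$ measure $1$, and let $e_\A(z)=e(z_\infty-\{z_0\})$, where $\{z_0\}\in\Q/\Z$ is the class of $z_0$ modulo $\hZ$. Multiplication by $\Q^\times$ preserves measure. We consider functions
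\begin{equation}\label{shape}
\Phi(z)=W(z_\infty)\,\varepsilon(z_0\bmod q)\sum_cg_c\sqrt c\,\one_{c\hZ}(z_0),
\end{equation}
where $W$ is Schwartz, $|\varepsilon|\le1$, and the $c>0$ are composed of primes in $(y_0,y]$, with
\begin{equation}\label{coef}
H(c)\le L^{1/\Lambda^{10}},\qquad|g_c|\le\exp(\Lambda^{11})H(c)^{-1/2}.
\end{equation}
Call $\Phi$ \emph{admissible} if $W$ is supported on $L\ll|t|\ll LQ$ and $W^{(j)}\ll_j(Q/L)^j$ for all $j\ge0$.

Let $\mathbf r$ be the idele equal to $1$ at the prime $r$ and to $r$ at all other places. Let $\Gamma\subset\Q^\times$ be the group generated by $-1$ and the primes up to $L$. With inner products in $L^2(\A)$, define
\begin{gather*}
F_\Phi(\chi)=\sum_{\lambda\in\Q}\Phi(\lambda)\chi(\lambda),\qquad
\V(\Phi)=\sum_{\gamma\in\Gamma}|\langle\Phi(\gamma\,\cdot),\Phi\rangle|^2,\\
\Phi^*(z)=r^{-1/2}\int_\A\Phi(z')e_\A(-zz'/\mathbf r)\,dz'.
\end{gather*}
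Rational dilation of $\Phi$ by a number prime to $r$ changes neither $|F_\Phi|$ nor $\V(\Phi)$. Poisson summation, the modulus of the Gauss sum and Plancherel's theorem give
\begin{equation}\label{dual}
|F_\Phi(\chi)|=|F_{\Phi^*}(\bar\chi)|\quad(\chi\ne\chi_0),\qquad\|\Phi^*\|_2=\|\Phi\|_2,\qquad\V(\Phi^*)=\V(\Phi).
\end{equation}
The following estimate is proved in Section~\ref{sec:count}.

\begin{proposition}\label{prop:fourth}
If $\Phi$ is admissible, then
\[\E_\chi|F_\Phi|^2=\|\Phi\|_2^2+O(1),\qquad\E_\chi\one_{\chi\ne\chi_0}|F_\Phi|^4\ll\V(\Phi)+L^2/\log L.\]
\end{proposition}

For the lower bound we use the barrier
\[G(f)=\prod_{j\le N}\eta\big(Y_j(f)-B+j^{1/10}\big).\]
Let $P=\sum g_cf(c)$ be given by Lemma~\ref{lem:poly}. Here $K\le\Lambda^{10}$, so \eqref{coef} holds. By Lemmas~\ref{lem:ballot} and~\ref{lem:poly},
\begin{equation}\label{onepoint}
\tE P\asymp\tE P^2\asymp B/\sqrt\Lambda.
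\end{equation}

\begin{lemma}[Two-point estimate]\label{lem:two}
Let $\mu_1$ be the product of the uniform probability measure on $\psi$ and $e^{-|t|/T}dt/2T$. Put $\mathcal K(\omega)=\E[(DG^2)(f)\,(DG^2)(f\omega)]$. Then
\[\int\mathcal K\,d\mu_1\ll\frac{B^2}\Lambda(1+e^{2B}Q^{-1/2}).\]
\end{lemma}

\begin{proof}
Let $j=j(\omega)$ be the least integer in $[0,N)$ such that $|t|\le(\log y_j)^{10}$ and, if $\psi$ is principal, $|t|\ge1/\log y_j$. Put $j=N$ if there is none. If $j<N$, the Siegel--Walfisz theorem and partial summation give
\begin{equation}\label{SW}
\sum_{z<p\le z'}\frac{\omega(p)}p\ll\frac{\log y_j}{\log z}\qquad(y_j\le z<z').
\end{equation}
Write $Y_i=Y_i(f)$ and $Y_i'=Y_i(f\omega)$. Let $E$ be the event that $Y_i,Y_i'\le B+1-i^{1/10}$ for all $1\le i\le N$. Then $G(f)^2G(f\omega)^2\le\one_E+e^{-M}$, and the term $e^{-M}$ contributes negligibly.

Let $\PP_\omega$ be the probability measure with density $\mathcal Z^{-1}D(f)D(f\omega)e^{-2Y_j}$. It is a product measure. A prime in $(y_0,y_j]$ contributes $1+1/p+O(p^{-3/2})$ to the constant $\mathcal Z$. Any other prime of $D$ contributes $\sum_{n\in\Z}\omega(p)^np^{-|n|}=1+2\Re\omega(p)/p+O(p^{-2})$. Let $\Pi(\omega)$ be the product of the factors with $p\le y_0$, so that $0<\Pi(\omega)\ll Q^{1/2}$. By \eqref{SW} and the choice of $y$,
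\begin{equation}\label{norm}
\mathcal Z\ll\Pi(\omega)e^j(1+\Lambda^{40}\one_{j=N}).
\end{equation}

We claim that $\PP_\omega(E)\ll B^2(j+1)^3/N$. Under $\PP_\omega$ each $f(p)$ has density $1+O(p^{-1/2})$, so $Y_i$ and $Y_i'$ have $L^4$ norm $O(i)$. For $y_j<p\le y$ the density at $z$ is $1+2\Re(z+z\omega(p))/\sqrt p+O(1/p)$. Put $\epsilon_i=e^{j-i}$. For $j<i\le N$, it follows from \eqref{SW} that the $i$th increment of $(Y,Y')$ has mean $O(\epsilon_i)$ and covariance matrix $\frac12\mathrm{Id}+O(\epsilon_i)$. The third absolute moments of its independent summands add up to $O(\epsilon_i)$.

Apply Lindeberg's replacement method to Lipschitz test functions mollified at scale $\epsilon_i^{1/3}$. It shows that this increment is within $L^1$-Wasserstein distance $O(\epsilon_i^{1/3})$ of a pair of independent $\mathcal N(0,\frac12)$ variables. So we may couple the two, independently for each $i$, in such a way that they differ by more than $\epsilon_i^{1/6}$ with probability $O(\epsilon_i^{1/6})$. Let $m$ be the last index at which this happens, with $m=j$ if there is none. On $E$, both Gaussian walks started at time $m$ stay below $B+|Y_m|+|Y_m'|+O(1)$ until time $N$. For each fixed $m$, these walks are independent of each other and of everything up to time $m$. By Lemma~\ref{lem:ballot} and Cauchy--Schwarz,
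\[\PP_\omega(E)\ll\sum_{m=j}^N\epsilon_m^{1/12}\frac{(B+m)^2}{N-m+1}\ll\frac{B^2(j+1)^3}N,\]
since $N-m+1\ge N/(m+1)$. This proves the claim.

For $j\ge1$ we have $1\le\exp(2B+2-2j^{1/10}-2Y_j)$ on $E$, while $Y_0=0$. Combining this with \eqref{norm} and the claim, we get, up to negligible errors,
\begin{equation}\label{Kbound}
\mathcal K(\omega)\ll\frac{B^2}\Lambda\Pi(\omega)\quad(j=0),\qquad
\mathcal K(\omega)\ll\frac{B^2}\Lambda\,\frac{Q^{1/2}e^{2B+j}}{j^2}\quad(j\ge1).
\end{equation}
Now $\int\omega(c)\,d\mu_1=\one_{c\equiv1\bmod q}/(1+T^2\log^2c)$. Expanding $\Pi$, we find
\[\int\Pi\,d\mu_1\le1+2\sum_{p\mid u\Rightarrow p\le y_0}\frac1u\sum_{\substack{v>u\\v\equiv u\bmod q}}\frac1{v(1+T^2\log^2(v/u))}\ll1+\frac{\log y_0}{qT}\ll1.\]
For $j\ge1$, since $\varphi(q)T\gg Q^{3/4}$, we have
\[\mu_1\{j(\omega)=j\}\ll\frac1{\varphi(q)T\log y_{j-1}}+\frac T{(\log y_{j-1})^{10}}\ll\frac{e^{-j}}Q.\]
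The lemma follows on integrating \eqref{Kbound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proxy}]
We choose a Schwartz function $w_1$ with $\int w\bar w_1\ne0$. If $x\le\sqrt r$, take a fixed $w_1\in C_c^\infty(0,1)$. If $x>\sqrt r$, fix two such Schwartz functions whose Fourier transforms have disjoint compact supports, and use one for which this support is at distance $\gg1$ from $-x\beta$. Define $\Phi$ by \eqref{shape}, using the coefficients of $P$ and
\[W(t)=w_1(t/x)e(\beta t),\qquad\varepsilon(n)=e(an/q).\]
Put $I=\one_{\chi\ne\chi_0}F_\Phi$.

\emph{Correlation.} The principal character contributes $\ll x^2L^{o(1)}/r\le xL^{-1+o(1)}$ to $\E_\chi S\overline{F_\Phi}$. If $c=u/v$, $\lambda\in c\Z$ and $\lambda\equiv n\bmod r$, then $\lambda\in n+(r/v)\Z$. Since $r/v\ge xL^{1-o(1)}$, the terms $\lambda\ne n$ contribute $O(x/L)$ by the decay of $w_1$. The terms $\lambda=n$ give
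\[\sum_{c=u/v}\bar g_c\sqrt c\sum_{\substack{n\le x\\u\mid n}}(w\bar w_1)(n/x)=x\,\tE P\int w\bar w_1+O(L^{o(1)}),\]
by \eqref{tilt}. So $|\E_\chi S\bar I|\gg X$ by \eqref{onepoint}.

\emph{Moments.} If $x\le\sqrt r$, then $\Phi$ is admissible. If $x>\sqrt r$, then
\[\Phi^*(z/q)=\sqrt{\frac xL}\;\widehat w_1\Big(\frac{z_\infty}{qL}-x\beta\Big)\one_{z_0\equiv-ar\bmod q}\sum_cg_{1/c}\sqrt c\,\one_{c\hZ}(z_0),\]
which is $\sqrt{x/L}$ times an admissible function. In either case, \eqref{dual} and Proposition~\ref{prop:fourth} give
\begin{equation}\label{Imoments}
\E_\chi|I|^2\ll\|\Phi\|_2^2+x/L,\qquad\E_\chi|I|^4\ll\V(\Phi)+x^2/\log L.
\end{equation}
For $\gamma\in\Gamma$ we have
\begin{equation}\label{inner}
\langle\Phi(\gamma\,\cdot),\Phi\rangle=x\,\one_{\gamma\equiv1\bmod q}\,\rho(\gamma)\,\tE\big[P^2\overline{f(|\gamma|)}\big],
\end{equation}
where $\rho(\gamma)=|\gamma|^{1/2}\int w_1(\gamma t)\overline{w_1(t)}e(x\beta(\gamma-1)t)\,dt$. To see this, note that since $(a,q)=1$, the integral at the primes dividing $q$ is $1$ if $\gamma$ is prime to $q$ and congruent to $1$, and is $0$ otherwise. At the other primes use \eqref{tilt} and the fact that $c\hZ\cap c'\hZ$ has measure $(cc'H(c/c'))^{-1/2}$.

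Taking $\gamma=1$ gives $\|\Phi\|_2^2\ll X$. For $|\gamma|\le1$, integration by parts gives $\rho(\gamma)\ll|\gamma|^{1/2}/(1+T|1-\gamma|)$. Also $|\rho(1/\gamma)|=|\rho(\gamma)|$. Hence $|\rho(\gamma)|^2\ll1/(1+T^2\log^2|\gamma|)$ for all $\gamma$. As $\|D(P^2-G^2)\|_2$ is negligible, \eqref{inner} and Parseval's identity yield
\[\V(\Phi)\ll x^2\int(1+\psi(-1))\mathcal K(\omega)\,d\mu_1(\omega)+\frac{x^2}{\log L}.\]
Since $\mathcal K\ge0$, Lemma~\ref{lem:two} and \eqref{Imoments} finish the proof.
\end{proof}

\section{Counting solutions}\label{sec:count}

Let $\Phi$ be admissible. A rational in its support has denominator at most $L^{o(1)}$, and a nonzero numerator of size at most $L^{1+o(1)}<r$. Orthogonality therefore gives
\[\E_\chi|F_\Phi|^4=\sum_{\lambda_1\lambda_2\equiv\lambda_3\lambda_4\bmod r}\Phi(\lambda_1)\Phi(\lambda_2)\overline{\Phi(\lambda_3)\Phi(\lambda_4)}=\mathcal E+\mathcal O,\]
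where $\mathcal E$ collects the terms with $\lambda_1\lambda_2=\lambda_3\lambda_4$. Put $\mathcal C(\gamma)=\sum_\lambda\Phi(\gamma\lambda)\overline{\Phi(\lambda)}$. Then $\E_\chi|F_\Phi|^2=\mathcal C(1)$ and $\mathcal E=\sum_{\gamma\in\Q^\times}|\mathcal C(\gamma)|^2$. We have
\begin{equation}\label{Cpoisson}
\mathcal C(\gamma)=\langle\Phi(\gamma\,\cdot),\Phi\rangle+O(L^{-10})\qquad(H(\gamma)\le L^{1.4}).
\end{equation}
Indeed, both terms vanish unless $\gamma=u/v$ has size $L^{o(1)}$, in which case $|u|,v\le L^{0.7+o(1)}$. Expanding $\mathcal C(\gamma)=\sum_\lambda\Phi(u\lambda)\overline{\Phi(v\lambda)}$ gives $L^{o(1)}$ sums over progressions of difference $L^{o(1)}$. The smooth weight varies on a scale at least $L^{0.3-o(1)}$, so \eqref{Cpoisson} follows by Poisson summation. The case $\gamma=1$ is the first assertion of Proposition~\ref{prop:fourth}.

\begin{lemma}[Diagonal terms]\label{lem:diag}
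We have $\mathcal E\ll\V(\Phi)+L^2/\log L$.
\end{lemma}

\begin{proof}
Write $H=H^+H^-$, where $H^+$ is the part composed of primes exceeding $y$. Such primes do not divide the denominators of the $\lambda_i$. Comparing valuations shows that if $\lambda_1\lambda_2=\lambda_3\lambda_4$, then
\[H^+(\lambda_1/\lambda_3)H^+(\lambda_1/\lambda_4)=\frac{H^+(\lambda_1\lambda_2)}{\gcd(H^+(\lambda_1),\dots,H^+(\lambda_4))^2}.\]
Insert the logarithm of this identity into the sum defining $\mathcal E$. The left side gives $2\sum_\gamma|\mathcal C(\gamma)|^2\log H^+(\gamma)$. The numerator gives
\[\sum_\lambda\log H^+(\lambda)\Big|\sum_{\lambda_1\lambda_2=\lambda}\Phi(\lambda_1)\Phi(\lambda_2)\Big|^2\le(2+o(1))\,\mathcal E\log L.\]
The denominator makes a nonpositive contribution. This is because $\log\gcd=\sum_{p^j\mid\gcd}\log p$, and the part of $\mathcal E$ with $p^j\mid H^+(\lambda_i)$ for all $i$ is a sum of squared moduli. Markov's inequality now gives
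\[\mathcal E\le7\sum_{H^+(\gamma)\le L^{1.2}}|\mathcal C(\gamma)|^2.\]
The nonzero terms with $H(\gamma)\le L^{1.4}$ have $\gamma\in\Gamma$, and contribute $\ll\V(\Phi)+1$ by \eqref{Cpoisson}.

The other terms have $H^-(\gamma)>L^{0.2}$, and we use Rankin's trick with $\sigma=\Lambda^{20}/\log L\le1/\log y$. The function $\Xi(n)=\tau(n)^3H^-(n)^\sigma$ is submultiplicative, and its Euler product gives $\sum_{n\le L^3}\Xi(n)^2/n\ll(\log L)^{O(1)}$. For fractions in lowest terms, $\pm n/d\in(u/v)\Z$ forces $u\mid n$ and $d\mid v$. So \eqref{coef} gives $\Phi(\pm n/d)\ll\exp(\Lambda^{11})\tau(n)(\log L)/d$. Write $|\lambda_i|=n_i/d_i$, and put $n=n_1n_2$, $d=d_1d_2$, $n'=n_3n_4$, $d'=d_3d_4$. The terms in question contribute
\[\ll\exp(4\Lambda^{11}-\Lambda^{20}/5)(\log L)^4\sum_{\substack{n/d=n'/d'\ll L^2Q^2\\d,d'\le L^{o(1)}}}\frac{\Xi(n)\Xi(d)\Xi(n')\Xi(d')}{dd'}.\]
On writing $(n,d)=g(u,v)$ and $(n',d')=g'(u,v)$ with $(u,v)=1$, the last sum is
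\[\ll\sum_{g,g',v\le L}\frac{\Xi(g)^2\Xi(g')^2\Xi(v)^2}{gg'v^2}\cdot vL^2Q^2\sum_{u\le L^3}\frac{\Xi(u)^2}u\ll L^2(\log L)^{O(1)}.\]
This is more than enough.
\end{proof}

If $L\le r^{0.49}$, then $\mathcal O=0$. Assume henceforth that $r^{0.49}<L\le r^{1/2}$. Put $\Delta(m)=m_1m_2-m_3m_4$. We count solutions of $\Delta(m)=h$ by the Kloosterman sum method going back to Estermann \cite{E}.

\begin{lemma}[Determinant equation]\label{lem:det}
Let $R\le L^{o(1)}$, and let $\Psi_0$ be a function on $(\Z/R\Z)^4$ with $|\Psi_0|\le1$. Let $\Psi_\infty$ be smooth on $\R^4$ and supported where every $|m_i|=L^{1+o(1)}$, with derivatives of each order $j\ge0$ bounded by $O_j(L^{-j+o(1)})$. For $\alpha\in\Q/\Z$, let $A(\alpha)$ be the mean of $\Psi_0(m)e(\alpha\Delta(m))$ over $\Z^4$, and put
\[\mathfrak J(h)=\int\Psi_\infty\Big(m_1,m_2,m_3,\frac{m_1m_2-h}{m_3}\Big)\frac{dm_1\,dm_2\,dm_3}{|m_3|}.\]
Let $\mathcal D$ be a finite set of positive integers containing all $d\le L^{0.1}$. If $h=\ell r$ with $1\le|\ell|\le L^{o(1)}$, then
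\[\sum_{\Delta(m)=h}\Psi_0(m)\Psi_\infty(m)=\mathfrak J(h)\sum_{\den\alpha\in\mathcal D}A(\alpha)e(-\alpha h)+O(L^{1.9+o(1)}).\]
\end{lemma}

\begin{proof}
We may assume that $\ell\mid R$ and that $\Psi_0$ is the indicator of one class $b\bmod R$.

\emph{The singular series.} Put $\mathfrak s(d)=\sum_{\den\alpha=d}A(\alpha)e(-\alpha h)$, so that $|\mathfrak s(d)|\le d$. If $d_1\mid R^\infty$ and $(d_2,R)=1$, then $\mathfrak s(d_1d_2)=\mathfrak s(d_1)c_{d_2}(h)/d_2^2$, where $c_d$ is the Ramanujan sum. Scaling $m_1$ and $m_3$ shows that $A(u\alpha)=A(\alpha)$ when $\den\alpha=d_1$ and $u\equiv1\bmod R$. Averaging over $u$, we see that $\mathfrak s(d_1)=0$ unless $d_1\mid Rh$, which implies $d_1\mid R^2$. Since $|c_d(h)|\le(d,h)$, we get $\sum_{d>L^{0.1}}|\mathfrak s(d)|\ll L^{-0.1+o(1)}$. Moreover,
\begin{equation}\label{series}
\sum_{d\ge1}\mathfrak s(d)=\Big(1+\frac1r\Big)\sigma_R\prod_{p\nmid R}(1-p^{-2}),
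\end{equation}
where $\sigma_R$ is $R^2$ times the density of $m\in\Z^4$ with $m\equiv b\bmod R$ and $\Delta(m)\equiv h\bmod R^2$.

\emph{Nonzero frequencies.} Fix $m_3=n\equiv b_3\bmod R$. We must count $(m_1,m_2)\equiv(b_1,b_2)\bmod R$ with $m_1m_2\equiv h+nb_4\bmod|n|R$. Apply Poisson summation to $m_1,m_2$ modulo $|n|R$. Only frequencies $(s_1,s_2)$ of size at most $L^{o(1)}$ matter, and each gives $O(L^{o(1)})$ times a complete sum. Write $|n|=n_1n_2$ with $n_1\mid R^\infty$ and $(n_2,R)=1$. The factor of the complete sum modulo $n_1R$ is trivially at most $n_1R\,\tau(n_1R)$. Since $(h,n_2)=1$, the other factor is a Kloosterman sum, at most $\tau(n_2)(s_1,s_2,n_2)^{1/2}n_2^{1/2}$ by Weil's bound. So the nonzero frequencies contribute $\ll L^{1/2+o(1)}\sum_nn_1^{1/2}\ll L^{3/2+o(1)}$.

\emph{The zero frequency.} Let $\Z_R=\prod_{p\mid R}\Z_p$. Push forward Haar measure on the class $(b_1,b_2)+R\Z_R^2$ by multiplication, and let $\varrho$ be the resulting density on $\Z_R$. We may take $\varrho$ invariant under multiplication by $1+R\Z_R$. The zero frequency contributes
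\begin{equation}\label{zero}
\sum_{n\equiv b_3\bmod R}\frac{\delta(n)}{|n|}\sum_{\substack{d\mid n\\(d,R)=1}}\frac{\mu(d)}d\iint\Psi_\infty\Big(m_1,m_2,n,\frac{m_1m_2-h}n\Big)dm_1\,dm_2,
\end{equation}
where $\delta(n)=\int_{b_4+R\Z_R}\varrho(h+nm_4)\,dm_4\le n_1$, and $\mu$ is now the M\"obius function. For $p\mid R$, the $p$-adic factor of $\delta(n)$ is unchanged on multiplying $n$ by an element of $1+R\Z_p$. It is constant for $n\in R^2\Z_p$, since then $h+nm_4\in h(1+R\Z_p)$. Hence $\delta$ has period $R^3$, and $\delta\le R^3$.

The mean of $\delta(n)\one_{n\equiv b_3}$ is the density at $h$ of the pushforward under $\Delta$ of Haar measure on $b+R\Z_R^4$. This density is also invariant under $1+R\Z_R$. It is therefore constant on $h+R^2\Z_R$, and equal to $\sigma_R$ there. Summing over $n$ in progressions modulo $dR^3$, we find that \eqref{zero} equals
\[\mathfrak J(h)\,\sigma_R\prod_{p\nmid R}(1-p^{-2})+O(L^{1+o(1)}).\]
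Since $\mathfrak J(h)\ll L^{2+o(1)}$, comparison with \eqref{series} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourth}]
It remains to bound $\mathcal O$ from above. For $\zeta\in\A$ put
\[\Theta(\zeta)=\iint_{\A^2}\Phi(z)\Phi(z')e_\A(-\zeta zz')\,dz\,dz'.\]
We claim that
\begin{equation}\label{off}
\mathcal O=\frac1r\sum_{\substack{\xi\in\Q\\\den\xi\le L^{0.1}}}|\Theta(\xi/\mathbf r)|^2-\int_{\den\{\zeta_0\}\le L^{0.1}}|\Theta(\zeta)|^2\,d\zeta+O(L^{1.9+o(1)}).
\end{equation}
Expand the four copies of $\Phi$ on each side by \eqref{shape}. The coefficients have total size at most $L^{o(1)}$, so it suffices to treat one quadruple $(c_1,\dots,c_4)$. Let $v$ be the product of its denominators, and substitute $m_i=v\lambda_i$. The corresponding term of $\mathcal O$ is a sum over $0<|\ell|\le L^{o(1)}$ of counts as in Lemma~\ref{lem:det}. The corresponding term of $|\Theta(v^2\zeta)|^2$ is $A(\{\zeta_0\})\widehat{\mathfrak J}(\zeta_\infty)$. Apply the lemma with $\mathcal D=\{d:d/(d,v^2)\le L^{0.1}\}$, all of whose elements are less than $r$. By Poisson summation in $\ell$ and Fourier inversion, the main terms add up to
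\[\frac1r\sum_{\substack{\xi\in\Q\\\den\xi\in\mathcal D}}A(\bar r\xi)\widehat{\mathfrak J}(\xi/r)-\sum_{\den\alpha\in\mathcal D}A(\alpha)\int_\R\widehat{\mathfrak J}.\]
Here $\bar r$ is the inverse of $r$ modulo $\den\xi$, and the second term removes $\ell=0$. Since $\den\xi\in\mathcal D$ exactly when $\den(v^2\xi)\le L^{0.1}$, rescaling by $v^2$ gives \eqref{off}.

The integral in \eqref{off} is nonnegative, and we discard it. Poisson summation gives $\int\Phi=F_\Phi(\chi_0)+O(L^{-10})$. So the term $\xi=0$ is at most $|F_\Phi(\chi_0)|^4/(r-1)+O(1)$, and it cancels against the omitted principal character. Since $r\le L^{2.05}$, repeated integration by parts at the real place shows that the terms $|\xi|>L^{0.1}$ contribute $O(1)$. The remaining $\xi$ lie in $\Gamma$, and for these
\[r^{-1}|\Theta(\xi/\mathbf r)|^2=|\langle\Phi^*(\xi\,\cdot),\bar\Phi\rangle|^2.\]
The abelian group $\Gamma$ acts unitarily on $L^2(\A)$, and we may assume $\V(\Phi)<\infty$. By \eqref{dual}, the spectral measures of $\Phi^*$ and $\bar\Phi$ have densities $\varrho_1,\varrho_2$ on $\widehat\Gamma$ with $\int\varrho_i^2=\V(\Phi)$. Their mixed spectral measure has a density of modulus at most $\sqrt{\varrho_1\varrho_2}$. By Parseval's identity,
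\[\sum_{\xi\in\Gamma}|\langle\Phi^*(\xi\,\cdot),\bar\Phi\rangle|^2\le\int\varrho_1\varrho_2\le\V(\Phi).\]
Thus $\E_\chi\one_{\chi\ne\chi_0}|F_\Phi|^4\le\mathcal E+\V(\Phi)+O(L^{1.9+o(1)})$, and Lemma~\ref{lem:diag} completes the proof.
\end{proof}

We now drop the standing assumptions on $L$ and $Q$, and deduce the two theorems. Norms are taken over $\chi$, and we write $X(B)=x\min(1,B/\sqrt\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is orthogonality, so let $k<1$. For the upper bound put $B=2\log Q+(1-k)^{-1}$, and sort the characters by the least $i\ge1$ with $\chi\in\mathcal G_{iB}$. Proposition~\ref{prop:upper} and H\"older's inequality give
\[\E_\chi|S|^{2k}\ll\sum_{i\ge1}X(iB)^ke^{-(i-1)B(1-k)}\ll X(B)^k.\]

For the lower bound, suppose first that $L$ is bounded or $Q\ge\log^3(2L)$. Proposition~\ref{prop:minor} gives $\|S\|_{4/3}\ge|\E_\chi S\bar I|/\|I\|_4\gg\sqrt x$. Since $\|S\|_2\ll\sqrt x$, the Paley--Zygmund inequality shows that $|S|\gg\sqrt x$ for a positive proportion of $\chi$. Hence $\E_\chi|S|^{2k}\gg x^k$.

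Otherwise apply Proposition~\ref{prop:proxy} with $B=\min(B_0+\frac14\log Q,\sqrt\Lambda)$. It gives $\|S\|_{4/3}^2\gg X(1+\log Q)$, while the upper bound gives $\|S\|_{3/2}^2\ll X(1+\log Q)$. So $|S|^2\gg X(1+\log Q)$ for a positive proportion of $\chi$, and
\begin{equation}\label{lower1}
\E_\chi|S|^{2k}\gg X(1+\log Q)^k.
\end{equation}
If $(1-k)^{-1}\ge B_0$, apply Proposition~\ref{prop:proxy} again with $B=\min((1-k)^{-1},\sqrt\Lambda)$. With $\vartheta=2(1-k)/k\le3/B$, we have
\[\|I\|_{2k/(2k-1)}\le\|I\|_2^{1-\vartheta}\|I\|_4^\vartheta\ll e^{B\vartheta/2}X(B)^{1/2}\ll X(B)^{1/2}.\]
H\"older's inequality now gives $\|S\|_{2k}^2\gg X((1-k)^{-1})$. Together with \eqref{lower1}, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If \eqref{dio} holds, then $x\le Q/\|q\theta\|\le Q\exp\exp(C\log^22Q)$. Thus $Q\to\infty$ with $x$, and $\log Q\gg_C\sqrt\Lambda$. Theorem~\ref{thm:main} with $k=1/2$ gives $\E_\chi|S|\asymp\sqrt x$ for all large $x\le r$.

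Suppose that \eqref{dio} fails. If $\theta$ is rational, then $Q$ is bounded. If $\theta$ is irrational, there are $q_n$ such that $x_n=1/\|q_n\theta\|$ satisfies $\log\log x_n/\log^2(2q_n)\to\infty$, and at $x=x_n$ we have $Q\le q_n+1$. In both cases $\log2Q=o(\sqrt{\log\log x})$ along a sequence $x\to\infty$. For any primes $r\ge x^2$, Theorem~\ref{thm:main} gives $\E_\chi|S|=o(\sqrt x)$ along this sequence.
\end{proof}

\end{document}
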